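\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{A Short Proof of Asymptotic Optimality\\ for Quickest Anomaly Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sequential search for one anomalous process among $M$ processes, of which $K$ can be probed at a time, is revisited. Cohen and Zhao showed that a deterministic policy, called DGF, attains the minimum Bayes risk to first order as the cost of sampling vanishes. Their analysis follows the sample paths of the policy through three last passage times. We give a short, self-contained proof that replaces this analysis by a one-step drift inequality for a sum of fractional powers of likelihood ratios. The proof covers every $1\le K\le M$ and requires only that the two Kullback--Leibler divergences be positive and finite. It also applies to the Chernoff test and to a known number of anomalous processes.
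\end{abstract}

\begin{IEEEkeywords}
Anomaly detection, active hypothesis testing, DGF policy, drift analysis.
\end{IEEEkeywords}

\section{Introduction}

We consider the search problem of Cohen and Zhao~\cite{CZ}. A target is hidden in one of $M$ cells, and $K$ cells are probed in each time step. A probe returns a sample from $g$ if the cell holds the target and a sample from $f$ otherwise. Each step costs $c$, and naming the wrong cell at the end costs $1$.

The DGF policy of~\cite{CZ} ranks the cells by their accumulated log-likelihood ratios (LLRs). It probes a fixed block of $K$ consecutive ranks and stops when the leading cell is ahead by $-\log c$. The main theorem of~\cite{CZ} states that the Bayes risk of DGF and the minimum Bayes risk are both asymptotic to $-c\log c/I^*$ as $c\to0$, for an explicit rate $I^*$.

\subsection{The Source of the Difficulty}

This is an instance of Chernoff's sequential design of experiments~\cite{Chernoff}, with two obstacles to the classical analysis. First, a probe of one cell cannot distinguish between two other cells, so it is not evident that the target soon takes the lead. Second, DGF prescribes no sampling frequencies, so it is not evident that the empty cells share the probes evenly. The proof in~\cite{CZ}, which has eleven lemmas, resolves these points by tail bounds on three last passage times and on the spread of the LLRs of the empty cells.

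\subsection{Main Results}

We show that none of these tail bounds is needed. Let the target be in cell $m$, let $S_j(n)$ be the sum of the LLRs of cell $j$ at time $n$, and for $0<\theta<1$ put
\[
V(n)=\sum_{j\ne m}e^{\theta(S_j(n)-S_m(n))}.
\]
When the target leads, the empty cells that DGF probes are those with the largest terms in this sum. In expectation, $V$ then loses at least a fixed \emph{fraction} of its value, and this fraction is about $\theta I^*$ for small $\theta$. When the target does not lead, DGF acts on a term that is at least $1$, and $V$ loses at least a fixed \emph{amount}. The search has ended by the time $V\le c^\theta$. These facts bound the expected detection time by about $-\theta\log c/(\theta I^*)$ plus a constant.

Together with a short converse, this proves the whole of~\cite[Theorem~1]{CZ}. No concentration inequality, law of large numbers or overshoot estimate is used. The Chernoff bounds in~\cite{CZ} take the LLR to have a finite moment generating function on both sides of the origin, whereas a finite mean suffices here. Our bounds are also explicit for every $c\in(0,1)$.

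\subsection{Related Work}

Huang, Cohen and Zhao~\cite{HCZ} extended DGF to heterogeneous cells, again by analyzing the trajectories of the sum LLRs. Tsopelakos and Fellouris treated a more general model, first for randomized sampling rules under a first moment condition~\cite{TF1} and then for rank-based rules under a higher moment condition~\cite{TF2}. The proof in~\cite{TF2} establishes fast convergence of the estimated set of anomalies and then of the sampling frequencies, the latter by showing that the LLRs stay close to one another. A second-order analysis of a related rule, which in this setting corresponds to $K=1$, is due to Lalley and Lorden~\cite{LL}.

The closest work in method is that of Kartik, Nayyar and Mitra~\cite{KNM} on testing with a fixed horizon (see also~\cite{KNM2}). They weight the alternatives by a small power of their posterior probabilities and choose the experiment that minimizes the weighted moment generating function of the LLRs. This amounts to minimizing the next expected value of a sum of the form $V$. The choice of $V$, and the idea of its contraction when the target leads, should therefore be credited to them. Their results in~\cite{KNM} concern finite alphabets, and their identification problem is treated under the assumption that every experiment separates every pair of hypotheses. For the sequential setting they suggest returning to Chernoff's lemmas. What we add is that under DGF the same sum has an additive drift whenever the leader is wrong, so that one inequality governs the entire search.

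The remaining tools are standard, and we include their proofs. Naghshvar and Javidi~\cite{NJ} used drift bounds for the posterior log-odds to analyze other active tests. The rescaling in Lemma~\ref{lem:time} is the variable drift argument of Mitavskiy, Rowe and Cannings and of Johannsen, surveyed in~\cite{Lengler}. Lemma~\ref{lem:error} is Wald's change of measure~\cite{Wald}, used as in~\cite{Chernoff,CZ}. The converse combines Wald's identity with the Bretagnolle--Huber inequality~\cite{BH}, an approach familiar from best-arm identification~\cite{KCG}.

\subsection{Organization}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:DGF} states the main theorem and its counterpart for the Chernoff test, Section~\ref{sec:L} treats several targets, and Section~\ref{sec:conclusion} gives a summary. The complete proof of the main theorem is in Section~\ref{app:main} of the Appendix.

\section{System Model and Problem Formulation}
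\label{sec:model}

\subsection{System Model}

Let $M\ge2$ and $1\le K\le M$. Hypothesis $H_m$ places the target in cell $m$ and has prior probability $\pi_m>0$. Probability and expectation under $H_m$ are written $\Pb_m$ and $\E_m$. At time $n=1,2,\dots$ a set $\phi(n)$ of $K$ cells is probed. Given the past, the samples $y_j(n)$, $j\in\phi(n)$, are independent, with density $g$ for the target and $f$ for the other cells. Our only assumption on the densities is that their Kullback--Leibler divergences satisfy
\begin{equation}\label{eq:KL}
0<D(g\|f)<\infty,\qquad 0<D(f\|g)<\infty,
\end{equation}
which is what makes the rate $I^*$ below positive and finite. It implies that $f$ and $g$ have the same null sets and that $\log(g/f)$ is integrable under both.

Let $\F_n$ be generated by the history through time $n$, including any randomization that the decision maker uses before the next samples arrive. A policy $\Gamma=(\tau,\delta,\boldsymbol\phi)$ consists of a stopping time $\tau$, an $\F_\tau$-measurable decision $\delta\in\{1,\dots,M\}$, and $\F_n$-measurable selections $\phi(n+1)$.

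\subsection{Objective}

Write $\alpha_m=\Pb_m(\delta\ne m)$, $P_e=\sum_m\pi_m\alpha_m$ and $\E(\tau)=\sum_m\pi_m\E_m(\tau)$. For a cost $c\in(0,1)$, the quantity to be minimized is the Bayes risk
\[
R(\Gamma)=P_e+c\,\E(\tau).
\]

\subsection{Notations}

Let $\ind_j(n)$ indicate that $j\in\phi(n)$, and set
\[
S_j(n)\triangleq\sum_{t\le n:\;j\in\phi(t)}\log\frac{g(y_j(t))}{f(y_j(t))},
\qquad
\Delta S_{m,j}(n)\triangleq S_m(n)-S_j(n).
\]
At time $n\ge0$ the cells are ranked in decreasing order of $S_j(n)$, with ties broken in any $\F_n$-measurable way. The cell of rank $i$ is $m^{(i)}(n)$, and $m^{(1)}(n)$ is called the leader.

The likelihood ratio of $\Pb_j$ to $\Pb_m$ on $\F_n$ is $e^{-\Delta S_{m,j}(n)}$, since the factors contributed by the policy and by the other cells cancel. Summing over the values of $\tau$ gives
\begin{equation}\label{eq:change}
\Pb_j(B)=\E_m\big(e^{-\Delta S_{m,j}(\tau)};B\big)
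\qquad\text{for } B\in\F_\tau,\ B\subseteq\{\tau<\infty\},
\end{equation}
where $\E_m(X;B)$ denotes the integral of $X$ over $B$.

Finally, define
\[
J(k)\triangleq kD(g\|f)+\frac{K-k}{M-1}D(f\|g),
\qquad
k^*\triangleq
\begin{cases}
1,&\text{if } K=M \text{ or } D(g\|f)\ge\dfrac{D(f\|g)}{M-1},\\
0,&\text{otherwise.}
\end{cases}
\]
The rate $I^*=I^*(M,K)$ of~\cite{CZ} is $J(1)$ when $K=M$ and $\max\{J(0),J(1)\}$ when $K<M$. Since $\ind_m(n)=1$ when $K=M$, under every policy we have
\begin{equation}\label{eq:rate}
J(\ind_m(n))\le J(k^*)=I^*.
\end{equation}

\section{The Deterministic DGF Policy}
\label{sec:DGF}

\subsection{The DGF Policy}

The policy of~\cite{CZ} probes ranks $1,\dots,K$ if $k^*=1$ and ranks $2,\dots,K+1$ if $k^*=0$. That is,
\[
\phi(n+1)=\big\{m^{(i)}(n):\;2-k^*\le i\le K+1-k^*\big\}.
\]
It stops and decides according to
\begin{equation}\label{eq:stop}
\tau=\inf\big\{n:\;S_{m^{(1)}(n)}(n)-S_{m^{(2)}(n)}(n)\ge-\log c\big\},
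\qquad \delta=m^{(1)}(\tau).
\end{equation}

\subsection{Performance Analysis}

\begin{theorem}[Cohen and Zhao]\label{th:main}
Assume~\eqref{eq:KL}, and let $R^*$ be the Bayes risk of DGF. Then
\[
R^*\;\sim\;\frac{-c\log c}{I^*(M,K)}\;\sim\;\inf_\Gamma R(\Gamma)\qquad\text{as } c\to0,
\]
where $\sim$ means that the ratio of the two sides tends to $1$.
\end{theorem}

\begin{IEEEproof}
The full argument is in Section~\ref{app:main} and runs as follows. Lemma~\ref{lem:lower} bounds the risk of every policy from below by $-c\log c/I^*-O(c)$. Lemma~\ref{lem:error} shows that errors contribute $O(c)$ to the risk of DGF. Lemma~\ref{lem:drift} is the drift inequality for $V$, and Lemma~\ref{lem:time} sums it to bound the expected detection time. The bounds meet when we let $c\to0$ and then $\theta\to0$. The parameter $\theta$ appears only in the analysis.
\end{IEEEproof}

\subsection{Comparison with the Chernoff Test}

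In the form described in~\cite{CZ}, the Chernoff test probes the leader if and only if $k^*=1$, and it draws its other $K-k^*$ cells as a uniformly random subset of the non-leaders. It also uses~\eqref{eq:stop}. When the target leads, this test acts on $K-k^*$ random terms of $V$, while DGF acts on the $K-k^*$ largest. Our proof uses only that the largest terms do at least as well as random ones, so it also gives~\cite[Theorem~2]{CZ}.

\begin{theorem}[Cohen and Zhao]\label{th:Chernoff}
Theorem~\ref{th:main} remains true with the Chernoff test in place of DGF.
\end{theorem}

\begin{IEEEproof}
This is shown in Section~\ref{app:Chernoff}.
\end{IEEEproof}

\section{Extension to Multiple Anomalous Processes}
\label{sec:L}

Suppose that there are exactly $L$ targets, where $1\le L<M$ is known, and that each set of $L$ cells has positive prior probability. Any declaration other than the true set is an error. The number $k$ of targets probed in one step lies between $\max\{0,K-M+L\}$ and $\min\{K,L\}$. Let $k_L^*$ be the largest maximizer in this range of
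\[
J_L(k)\triangleq\frac{k}{L}D(g\|f)+\frac{K-k}{M-L}D(f\|g),
\]
and put $I^*(M,K,L)=J_L(k_L^*)$. In this notation, the DGF(L) policy of~\cite{CZ} probes ranks $L-k_L^*+1,\dots,L-k_L^*+K$. It stops when the sum LLRs of ranks $L$ and $L+1$ differ by at least $-\log c$, and it declares the top $L$ cells. The next result is~\cite[Theorem~3]{CZ}, for which a proof is sketched there.

\begin{theorem}[Cohen and Zhao]\label{th:L}
Under~\eqref{eq:KL}, the Bayes risk of DGF(L) and the minimum Bayes risk are both asymptotic to $-c\log c/I^*(M,K,L)$ as $c\to0$.
\end{theorem}

\begin{IEEEproof}
This is shown in Section~\ref{app:L}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

The asymptotic optimality of DGF was derived from two properties of its selection rule. When the leader is correct, the policy probes the strongest rivals, and this determines the rate $I^*$. When the leader is wrong, the policy still probes one of the top two cells, and this costs only an additive term that does not depend on $c$. Both properties enter through the one-step drift of a single sum, so the sample paths need not be tracked.

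\section{Appendix}

\subsection{Proof of Theorem~\ref{th:main}}
\label{app:main}

\subsubsection{The Lower Bound on the Bayes Risk}
Let $p\triangleq\frac12\min_m\pi_m$.

\begin{lemma}\label{lem:lower}
Every policy $\Gamma$ satisfies
\[
R(\Gamma)\ge\frac{c}{I^*}\Big(1+\log\frac{pI^*}{c}\Big).
\]
\end{lemma}

\begin{IEEEproof}
We may assume that $t\triangleq\E(\tau)$ is finite. Choose $m$ with $\E_m(\tau)\le t$. Both $\{\tau\ge n\}$ and $\phi(n)$ are $\F_{n-1}$-measurable, so conditioning term by term gives Wald's identity
\begin{equation}\label{eq:Wald}
\E_m\big(\Delta S_{m,j}(\tau)\big)
=\E_m\sum_{n=1}^{\tau}\big[\ind_m(n)D(g\|f)+\ind_j(n)D(f\|g)\big],\qquad j\ne m.
\end{equation}
Sum and expectation may be interchanged because the LLRs and $\tau$ are integrable. The average of the bracket over $j\ne m$ is $J(\ind_m(n))$, which is at most $I^*$ by~\eqref{eq:rate}. We can therefore fix $j\ne m$ such that $Z\triangleq\Delta S_{m,j}(\tau)$ satisfies $\E_m(Z)\le I^*t$.

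By the Cauchy--Schwarz inequality and~\eqref{eq:change}, $\E_m(e^{-Z/2};B)\le\sqrt{\Pb_m(B)\Pb_j(B)}$ for $B\in\F_\tau$. This is at most $\sqrt{\alpha_j}$ for $B=\{\delta=m\}$ and at most $\sqrt{\alpha_m}$ for $B=\{\delta\ne m\}$. With Jensen's inequality we obtain
\[
e^{-I^*t/2}\le\E_m\big(e^{-Z/2}\big)\le\sqrt{\alpha_j}+\sqrt{\alpha_m}
\le\sqrt{2(\alpha_j+\alpha_m)}\le\sqrt{P_e/p}.
\]
Hence $R(\Gamma)\ge pe^{-I^*t}+ct$. The minimum of the right side over real $t$ is the stated bound.
\end{IEEEproof}

\medskip
\subsubsection{Asymptotic Optimality of the DGF Policy}
We bound the errors first and the detection time second.

\begin{lemma}\label{lem:error}
Under DGF, $\Pb_j(\tau<\infty,\ \delta=m)\le c$ for all $j\ne m$.
\end{lemma}

\begin{IEEEproof}
On this event $\Delta S_{m,j}(\tau)\ge-\log c$. Apply~\eqref{eq:change}.
\end{IEEEproof}

\medskip
Fix $\theta\in(0,1)$ and define
\begin{align*}
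u&\triangleq1-\int g^{1-\theta}f^{\theta},&
v&\triangleq1-\int f^{1-\theta}g^{\theta},\\
\kappa&\triangleq1-(1-k^*u)\Big(1-\frac{K-k^*}{M-1}\,v\Big),&
\eta&\triangleq\min\{u,v\}.
\end{align*}
Both integrals are positive. They are less than $1$ by H\"older's inequality, which is strict because $f\ne g$. Thus $u,v\in(0,1)$ and $\kappa,\eta>0$. None of these constants depends on $c$.

Let $H_m$ be true, let the selection rule continue after time $\tau$, and put
\[
W_j(n)\triangleq e^{-\theta\Delta S_{m,j}(n)},\qquad V(n)\triangleq\sum_{j\ne m}W_j(n).
\]

\begin{lemma}\label{lem:drift}
Under DGF, for every $n\ge0$,
\begin{equation}\label{eq:drift}
V(n)-\E_m\big(V(n+1)\mid\F_n\big)\ge\min\{\kappa V(n),\eta\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
A probe of cell $m$ multiplies $W_j$ by $(f/g)^\theta$, which has mean $1-u$ under $g$. A probe of cell $j$ multiplies it by $(g/f)^\theta$, which has mean $1-v$ under $f$. By independence,
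\begin{equation}\label{eq:step}
\E_m\big(W_j(n+1)\mid\F_n\big)=\big(1-u\ind_m(n+1)\big)\big(1-v\ind_j(n+1)\big)W_j(n).
\end{equation}

\emph{Case 1: Cell $m$ is the leader at time $n$.} Then $\ind_m(n+1)=k^*$, and the other probed cells carry the $K-k^*$ largest of the $M-1$ terms $W_j(n)$. These terms add up to at least $\frac{K-k^*}{M-1}V(n)$. Summing~\eqref{eq:step} over $j\ne m$ gives
\[
\E_m\big(V(n+1)\mid\F_n\big)\le(1-k^*u)\Big(1-\frac{K-k^*}{M-1}\,v\Big)V(n)=(1-\kappa)V(n).
\]

\emph{Case 2: Cell $m$ is not the leader at time $n$.} If $m$ is probed, let $j$ be the leader. Otherwise let $j$ be a probed cell of rank $1$ or $2$, which DGF always has. Either way $j$ is ranked above $m$, so $W_j(n)\ge1$, and at least one of $j$ and $m$ is probed. By~\eqref{eq:step}, the term $W_j$ falls in conditional mean by at least $\eta W_j(n)\ge\eta$, and no other term rises.
\end{IEEEproof}

\medskip
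\begin{lemma}\label{lem:time}
Under DGF,
\begin{equation}\label{eq:time}
\E_m(\tau)\le\frac{-\theta\log c+1+\log(M-1)}{\kappa}+\frac{M-1}{\eta}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
If $V(n)\le c^\theta$, then $\Delta S_{m,j}(n)\ge-\log c$ for all $j\ne m$, and so $\tau\le n$. For $x\ge0$ let
\[
F(x)\triangleq\frac{x}{\eta}+\frac1\kappa\int_0^x\frac{dy}{\max\{y,c^\theta\}}.
\]
The derivative $F'$ is positive, bounded and nonincreasing, and $F'(x)\min\{\kappa x,\eta\}\ge1$ for $x>c^\theta$. Concavity of $F$ and~\eqref{eq:drift} give
\begin{align*}
\E_mF(V(n))-\E_mF(V(n+1))
&\ge\E_m\big[F'(V(n))\,\big(V(n)-V(n+1)\big)\big]\\
&\ge\E_m\big[F'(V(n))\min\{\kappa V(n),\eta\}\big]\\
&\ge\Pb_m\big(V(n)>c^\theta\big)\;\ge\;\Pb_m(\tau>n).
\end{align*}
All these expectations are finite, since $F'$ is bounded and $\E_mV(n)\le V(0)=M-1$. Summing over $n\ge0$ and using $F\ge0$ yields $\E_m(\tau)\le F(M-1)$, which is~\eqref{eq:time}.
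\end{IEEEproof}

\medskip
We now finish the proof of the theorem. By Lemma~\ref{lem:time}, DGF stops almost surely under every hypothesis, so Lemma~\ref{lem:error} gives $P_e\le(M-1)c$. Combining this with Lemmas~\ref{lem:lower} and~\ref{lem:time}, we have for every $\theta\in(0,1)$
\begin{equation}\label{eq:sandwich}
\frac1{I^*}\le\liminf_{c\to0}\frac{\inf_\Gamma R(\Gamma)}{-c\log c}
\le\limsup_{c\to0}\frac{R^*}{-c\log c}\le\frac{\theta}{\kappa}.
\end{equation}
It remains to let $\theta\to0$. With $\ell=\log(g/f)$,
\[
\frac u\theta=\int\frac{1-e^{-\theta\ell}}{\theta}\,g,
\qquad\text{and}\qquad
1-e^{-\ell}\le\frac{1-e^{-\theta\ell}}{\theta}\le\ell
\]
by convexity of the exponential. Both bounds are integrable under $g$, so dominated convergence gives $u/\theta\to D(g\|f)$. Exchanging $f$ and $g$ gives $v/\theta\to D(f\|g)$. Hence $\kappa/\theta\to J(k^*)=I^*$. Since $\inf_\Gamma R(\Gamma)\le R^*$, the theorem follows from~\eqref{eq:sandwich}. \hfill$\blacksquare$

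\subsection{Proof of Theorem~\ref{th:Chernoff}}
\label{app:Chernoff}

The selection rule of DGF was used only in Lemma~\ref{lem:drift}. For the Chernoff test, condition instead on the history and ranking just before $\phi(n+1)$ is drawn, and average~\eqref{eq:step} over the draw. In Case~1, each $j\ne m$ is probed with probability $(K-k^*)/(M-1)$, so the conditional mean of $V(n+1)$ equals $(1-\kappa)V(n)$. In Case~2, let $j$ be the leader, so that $W_j(n)\ge1$. If $k^*=1$, then $j$ is probed. If $k^*=0$, then $m$ is probed with probability $K/(M-1)$. Thus~\eqref{eq:drift} holds with $\eta/(M-1)$ in place of $\eta$. This changes only the last term of~\eqref{eq:time}, and~\eqref{eq:sandwich} follows as before. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:L}}
\label{app:L}

We go through the four lemmas, with hypotheses now indexed by the target set $A$.

\emph{Lower bound.} Choose $A$ with $\E_A(\tau)\le t$. For $i\in A$ and $j\notin A$, the variable $\Delta S_{i,j}(\tau)$ is the LLR of $A$ against the set obtained by exchanging $i$ for $j$. Its mean under $A$ is given by~\eqref{eq:Wald} with $i$ in place of $m$. The average of the bracket over these $L(M-L)$ pairs is $J_L(|\phi(n)\cap A|)\le J_L(k_L^*)$. Hence some pair has mean at most $I^*(M,K,L)\,t$. The second paragraph of the proof of Lemma~\ref{lem:lower} applies to the corresponding two hypotheses, with $p$ equal to half the smallest prior probability.

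\emph{Error probability.} If DGF(L) declares $A'\ne A$, the LLR of $A'$ against $A$ is
\[
\sum_{i\in A'\setminus A}S_i(\tau)-\sum_{j\in A\setminus A'}S_j(\tau)\ge-\log c.
\]
The change of measure gives $\Pb_A(\tau<\infty,\ \delta=A')\le c$.

\emph{Drift.} Under $A$, put
\[
V(n)=\sum_{i\in A,\,j\notin A}e^{-\theta\Delta S_{i,j}(n)}
=\Big(\sum_{i\in A}e^{-\theta S_i(n)}\Big)\Big(\sum_{j\notin A}e^{\theta S_j(n)}\Big).
\]
Suppose that $A$ occupies the top $L$ ranks. Then DGF(L) acts on the $k_L^*$ largest terms of the first factor and the $K-k_L^*$ largest terms of the second. Given $\F_n$, the two factors are updated independently. The conditional mean of $V(n+1)$ is therefore at most $(1-\kappa_L)V(n)$, where
\[
\kappa_L\triangleq1-\Big(1-\frac{k_L^*}{L}\,u\Big)\Big(1-\frac{K-k_L^*}{M-L}\,v\Big).
\]
Otherwise, some empty cell has rank at most $L$ and some target has rank at least $L+1$. The policy always probes a cell of rank $L$ or $L+1$. If this cell is a target, it is ranked below that empty cell. If it is empty, it is ranked above that target. Either way, a term of $V(n)$ that is at least $1$ involves a probed cell, so $V$ falls in conditional mean by at least $\eta$. This proves~\eqref{eq:drift} with $\kappa_L$ in place of $\kappa$.

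\emph{Detection time.} If $V(n)\le c^\theta$, then every target is ahead of every empty cell by at least $-\log c$, so $\tau\le n$. The proof of Lemma~\ref{lem:time} now gives~\eqref{eq:time} with $\kappa_L$ in place of $\kappa$ and $V(0)=L(M-L)$ in place of $M-1$. In particular $\tau$ is finite almost surely, and $P_e\le\binom ML c$. Since $\kappa_L/\theta\to J_L(k_L^*)$ as $\theta\to0$, the theorem follows as in~\eqref{eq:sandwich}. \hfill$\blacksquare$

\end{document}
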